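\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fO}{\mathfrak O}
\newcommand{\mS}{\mathcal S}
\newcommand{\mA}{\mathcal A}
\newcommand{\mD}{\mathcal D}
\newcommand{\mX}{\mathcal X}
\newcommand{\sk}{\mathsf k}
\newcommand{\one}{\mathbf 1}
\newcommand{\aver}[1]{\langle #1\rangle}
\newcommand{\mom}[2]{\|#1\|_{L^{#2}(\Omega)}}

\title{\textbf{Homogenization of Dirac fluids in random media\\ and optimal rates of convergence}}
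\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the linearized hydrodynamic equations for charge and heat transport in a Dirac fluid with rapidly varying coefficients. For periodic coefficients, Bal, Lucas and Luskin proved that solutions converge, without a rate, to those of a diffusion system. We prove almost sure convergence in stationary ergodic media, under a moment condition on the length over which the medium relaxes momentum. The exponent in this condition is optimal in dimensions two and three.

In periodic media, and in media generated by independent impurities, we prove error estimates of order $\eps$ on smooth bounded domains, with an extra factor $|\log\eps|^{1/2}$ in the two-dimensional random case. These rates are attained. The only oscillation hypothesis they require is that no direction leave the equilibrium densities invariant.
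\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Hydrodynamic transport}

When electrons collide mostly with each other, charge and heat are carried by a viscous fluid \cite{AKS,LCFKS}. Small stationary currents in $\R^D$ then obey
\begin{equation}\label{eq:syst}
\nabla\cdot J=0,\qquad J=-(\nabla\psi)a^Ta+vb,\qquad (\nabla\psi)b^T=\nabla\cdot(\eta\nabla v).
\end{equation}
The columns of the $D\times m$ matrix $J$ are the conserved currents, $\psi$ is the row of conjugate potentials, $v$ is the velocity and $\eta$ is the viscosity. The matrix $a$ has only $m-1$ rows. Together with the row $b$ of equilibrium densities, they form a basis of $\R^m$. For the Dirac fluid in graphene, $D=m=2$, the potentials are the chemical potential and the temperature, $b$ consists of the charge and entropy densities, and $a=\sigma_Q^{1/2}(-1,\gamma)$. Here $\sigma_Q$ is the quantum conductivity, and the coefficients vary through the background chemical potential $\gamma(x)$ created by impurities.

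Diffusion thus resists only $m-1$ of the currents. A uniform flow through a region where $b$ is constant dissipates nothing, so a finite conductivity has to be produced by the inhomogeneity of $b$.

\subsection{Homogenization}

On samples much larger than the scale $\eps$ of the inhomogeneity, one expects \eqref{eq:syst} to reduce to $\nabla\cdot(\bar\fa^{-1}\nabla\psi)=0$, with a constant resistivity tensor $\bar\fa$. Bal, Lucas and Luskin \cite{BLL} wrote \eqref{eq:syst} as a minimization of the dissipation over conserved currents and obtained two results in this direction. For periodic $C^1$ coefficients, they proved that the stream functions of the currents converge in $L^2$ \cite[Theorem 4.1]{BLL}. For stationary coefficients, they proved that the minimal dissipation converges when a constant current is imposed at the boundary, provided that $b$ oscillates by a fixed amount in every unit cell \cite[Theorem 5.1]{BLL}. They anticipate interior rates in the periodic case and convergence of solutions in the random case. We know of no later work that proves either.

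Oscillation in every cell fails for the simplest model of disorder, since independently placed impurities leave clean regions of every size. We replace it by a random \emph{oscillation length} $r(x)$, introduced in Section \ref{sec:VF}, and obtain three results.

First, solutions converge almost surely in every stationary ergodic medium in which $r$ has a finite moment of order $s$, where $s=2$ if $D=2$, $s>2$ if $D=3$, and $s=D-1$ if $D\ge4$ (Theorem \ref{thm:erg}).

Second, suppose that the medium is periodic, or is a local function of independent random variables, and that $b$ is not invariant in any direction. Then the stream functions and the potentials converge in $L^2$, up to the boundary, at the rate
\[
\eps|\log\eps|^{1/2}\quad\text{in random media with }D=2,\qquad\qquad \eps\quad\text{in all other cases}.
\]
The same rate holds for the dissipation, and the two-scale expansion converges in the energy norm at the square root of this rate (Theorem \ref{thm:rate}).

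Third, these results are sharp in the following sense (Section \ref{sec:opt}). Both rates are attained. In every dimension there is an ergodic medium in which $r$ has all moments of order less than two, and yet the conductivity is infinite. Hence ergodicity and oscillation in all directions do not suffice by themselves. We do not settle the case $s=2$ in dimension three, or the range $2\le s<D-1$ in higher dimensions.

The proofs draw on several earlier ideas. A random Poincar\'e constant appears in the treatment of Darcy's law by Beliaev and Kozlov \cite{BK}; our version is a pointwise inequality in the spirit of \cite{H}. Section \ref{sec:erg} combines Tartar's method, used in \cite{BLL}, with the selection of good spheres from the div-curl lemma of Briane and Casado-D\'iaz \cite{BC}. The corrector bounds of Section \ref{sec:cor} follow the sensitivity method of Gloria and Otto \cite{GO,GNO}, in the form based on Meyers estimates and buckling \cite{JO,DG,CG,CGQ}. Section \ref{sec:rate} uses the classical duality argument; see \cite{Shen}.

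The rates agree with those for uniformly elliptic equations \cite{AKM,GNO}. The closest quantitative results concern Stokes suspensions \cite{DG}, log-normal conductivities \cite{CGQ}, and periodic fourth-order perturbations of elliptic systems \cite{NS}. In all of these the energy density controls a gradient pointwise. Here it is of mixed order, it controls the current only nonlocally through the conservation law, and the space of finite-energy currents changes with the medium.

\section{Variational formulation and effective coefficients}\label{sec:VF}

\subsection{Currents and dissipation}

Let $D\ge2$ and $m\ge1$. Let $(\Omega,\Pm)$ carry an ergodic measure-preserving action $(\tau_z)_{z\in\Z^D}$. A field is stationary if $F(x+z,\omega)=F(x,\tau_z\omega)$, and its mean is $\aver F=\E\int_QF$, where $Q=(0,1)^D$. Periodic media correspond to a one-point space $\Omega$. We write $F^\eps=F(\cdot/\eps)$.

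The coefficients $a,b,\eta$ are stationary, and $\eta$ is a symmetric map on $D\times D$ matrices which includes the bulk viscosity. Let $(w,u)$ be the basis dual to $(a,b)$, so that $J=(Jw^T)a+(Ju^T)b$ and $v=Ju^T$. We assume throughout that
\begin{equation}\label{eq:bounds}
|a|+|b|+|w|+|u|+|\nabla u|\le\Lambda,\qquad \Lambda^{-1}\le\eta\le\Lambda .
\end{equation}
No regularity is required of $w$ or $\eta$. On a bounded Lipschitz domain $X$, the form of \cite{BLL} is
\[
\fa_\eps(J,G)=\int_X(\mS_\eps J,\mS_\eps G),\qquad
\mS_\eps J=\Big(J(w^\eps)^T,\ \eps(\eta^\eps)^{1/2}\nabla\big(J(u^\eps)^T\big)\Big).
\]
Let $\mA_\eps J$ be the functional $G\mapsto\fa_\eps(J,G)$. The rescaled system \eqref{eq:syst} reads $\nabla\cdot J=0$, $\mA_\eps J=-\nabla\psi$. We drop the index when $\eps=1$. By \eqref{eq:bounds}, for scalar $\chi$,
\begin{equation}\label{eq:prod}
|\mS_\eps G|\le C(|G|+\eps|\nabla G|),\qquad |\mS_\eps(\chi G)-\chi\mS_\eps G|\le C\eps|\nabla\chi||G|.
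\end{equation}

A current $G\in L^2$ has \emph{finite energy} if $\mS_\eps G\in L^2$. Let $\mD$ be the set of currents $\nabla\cdot f$ with $f\in C_c^\infty(X)$ antisymmetric in its two spatial indices, and let $V$ be its closure in $L^2(X)$. Let $V_\eps$ be any space which is closed for the norm $\|K\|_{L^2}+\|\mS_\eps K\|_{L^2}$ and satisfies
\[
\mD\subset V_\eps\subset\{K\in V:\ K(u^\eps)^T\in H^1_0(X)\}.
\]
The space $\mathcal H_D$ of \cite{BLL} is one such choice. Elements of $V$ are extended by zero, and remain divergence-free. Given a divergence-free $J_0\in H^1(X)$, we consider the problem
\begin{equation}\label{eq:het}
J_\eps\in J_0+V_\eps,\qquad \fa_\eps(J_\eps,K)=0\quad\text{for all }K\in V_\eps .
\end{equation}
By the Poincar\'e inequality it has a unique solution, and $\|\mS_\eps J_\eps\|_{L^2}\le C\|J_0\|_{H^1}$.

Fix a smooth mollifier $\rho$ supported in the unit ball, and let $\rho_\lambda=\lambda^{-D}\rho(\cdot/\lambda)$. Since $u$ is Lipschitz, Friedrichs' commutator lemma gives $\mS_\eps(\rho_\lambda*G)\to\mS_\eps G$ in $L^2$ as $\lambda\to0$, for compactly supported $G$ of finite energy. This has two consequences. First, $\nabla\cdot f\in V_\eps$ if the antisymmetric field $f\in H^1$ has compact support in $X$ and $\nabla\cdot f$ has finite energy. Second, if $\mA J=\nabla\Psi$ in distributions, then
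\begin{equation}\label{eq:ibp}
\int(\mS J,\mS G)=-\int(\Psi,\nabla\cdot G)
\end{equation}
for compactly supported $G$ of finite energy with $\nabla\cdot G\in L^2$. Here $\Psi\in L^2_{\rm loc}$, by the Ne\v cas inequality $\inf_k\|\Psi-k\|_{L^2(B)}\le C\|\nabla\Psi\|_{H^{-1}(B)}$.

\subsection{Oscillation length}

We write $\|F\|_{p,B}=(\fint_B|F|^p)^{1/p}$ and $[F]_\eps(x)=\|F\|_{2,B_\eps(x)}$. The Hardy--Littlewood maximal operator is $M$. We will often use $\int|F||G|\le\int[F]_\eps[G]_\eps$, and $\|[F]_\eps\|_{L^p}\le\|F\|_{L^p}$ for $p\ge2$, with equality if $p=2$. A covering argument also gives
\begin{equation}\label{eq:disc}
\|F\|_{L^2(B_R(x))}\le C_R\int_{B_{R+1}(x)}[F],\qquad
\|[F]\|_{L^{p_2}(B_t)}\le C\|[F]\|_{L^{p_1}(B_{t+2})}\quad(p_1\le p_2).
\end{equation}

\begin{definition}[Oscillation length]
For $\xi\in\R^D$ let $\fo(y,\xi)=\|\xi\cdot\nabla b\|_{H^{-1}(B_1(y))}$. We set
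\[
\fO_\ell(x)=\min_{|\xi|=1}\fint_{B_\ell(x)}\fo(y,\xi)\,dy,\qquad r(x)=\inf_{\ell\ge1}\frac{\ell}{\fO_\ell(x)} .
\]
\end{definition}

Since $\fo(y,\cdot)$ is a seminorm bounded by $C|\xi|$, we have $r\ge1/C$. Also $r(x)\le Cr(y)$ when $|x-y|\le2$. By the ergodic theorem, $r$ is almost surely finite if and only if
\begin{equation}\tag{O}\label{O}
\text{there is no $\xi\ne0$ such that $\xi\cdot\nabla b\equiv0$ almost surely.}
\end{equation}
In a periodic medium, \eqref{O} is the oscillation hypothesis of \cite{BLL}, and it makes $r$ bounded. If \eqref{O} fails, then $\xi b$ is a conserved current which dissipates nothing. Its mean is nonzero whenever $\aver b\ne0$, for instance when the entropy density is positive.

Under \eqref{O} we have, almost surely and for every $R$,
\begin{equation}\label{eq:sub}
\eps\sup_{B_R}r^\eps\to0 .
\end{equation}
Indeed, for $\theta>0$, each ball $B_\theta(x)$ with $|x|\le R$ contains one of finitely many fixed balls of radius $\theta/2$. The ergodic theorem on these balls gives $\fO_{\theta/\eps}\ge1/C$ on $B_{R/\eps}$ for small $\eps$, with $C$ independent of $\theta$.

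The next estimate replaces the uniform coercivity used in \cite{BLL}.

\begin{lemma}\label{lem:coer}
If $J$ is divergence-free on $\R^D$ and locally of finite energy, then
\begin{equation}\label{eq:coer}
[J]_\eps+[\mS_\eps J]_\eps\le C\,r^\eps\,M[\mS_\eps J]_\eps .
\end{equation}
\end{lemma}
\begin{proof}
By scaling, let $\eps=1$. Put $e=[\mS J]$ and $\xi(y)=\fint_{B_1(y)}Ju^T$. Then $|\nabla\xi|\le Ce$, and the Poincar\'e inequality gives $\|J-\xi(y)b\|_{L^2(B_1(y))}\le Ce(y)$. Taking the divergence, we find $\fo(y,\xi(y))\le Ce(y)$. Hence
\[
\fo(y,\xi(x))\le Ce(y)+C|\xi(y)-\xi(x)|.
\]
We average over $y\in B_\ell(x)$ and use $\fint_{B_\ell(x)}|\xi-\xi(x)|\le C\ell M|\nabla\xi|(x)$. This gives $\fO_\ell(x)|\xi(x)|\le C\ell Me(x)$ for all $\ell\ge1$. Finally, $[J]\le C(|\xi|+e)$ and $e\le Me$.
\end{proof}

\subsection{Effective tensor}

Assume $\aver{r^2}<\infty$. Let $\mathcal T$ be the space of stationary antisymmetric fields whose derivatives of all orders $\ge0$ are bounded. For $c\in\R^{D\times m}$, define the symmetric tensor $\bar\fa$ by
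\begin{equation}\label{eq:abar}
(c,\bar\fa c)=\inf_{\sigma\in\mathcal T}\aver{|\mS(c+\nabla\cdot\sigma)|^2}.
\end{equation}
For a stationary divergence-free current $I$, \eqref{eq:coer} and the ergodic maximal inequality give
\begin{equation}\label{eq:statcoer}
\aver{[I]}^2\le C\aver{r^2}\aver{|\mS I|^2}.
\end{equation}
Thus $\bar\fa\ge1/(C\aver{r^2})$. Along a minimizing sequence in \eqref{eq:abar}, the fields $\mS(c+\nabla\cdot\sigma)$ converge in mean square. By \eqref{eq:statcoer}, the currents converge to a stationary divergence-free current $I_c$ with mean $c$, which is linear in $c$.

The Euler--Lagrange equation is $\aver{(\mS I_c,\mS\nabla\cdot\sigma)}=0$ for $\sigma\in\mathcal T$. Take $\sigma=\sum_zY(\tau_z\omega)f(x-z)$ with $Y$ bounded and $f\in C_c^\infty$. We find that almost surely $\mA I_c$ is a gradient. Moreover,
\begin{equation}\label{eq:mean}
\aver{(\mS I_c,\mS c')}=\aver{(\mS I_c,\mS I_{c'})}=(\bar\fa c,c').
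\end{equation}
In a periodic medium, $I_c$ and $\bar\fa$ are the cell solution and the tensor of \cite{BLL}. The homogenized problem is
\begin{equation}\label{eq:hom}
\bar J\in J_0+V,\qquad \int_X(\bar\fa\bar J,K)=0\quad\text{for all }K\in V .
\end{equation}

We measure errors in the dual space $H^1(X)^*$. This norm controls both quantities of interest. Let $\sk$ be the gradient of the Newtonian potential, so that $\nabla\cdot\sk=\delta_0$. For $K=J_\eps-\bar J$, the field $(f_\eps-f)_{lj}=\sk_j*K_l-\sk_l*K_j$ has divergence $K$. When $D=2$, it is the difference of the stream functions considered in \cite{BLL}, and it lies in $H^1_0(X)$. When $D\ge3$, the formula fixes the gauge. Since convolution with $\sk$ maps $L^2(X)$ to $H^1(X)$, and by the Ne\v cas inequality,
\begin{equation}\label{eq:pot}
\begin{aligned}
\|f_\eps-f\|_{L^2(X)}&\le C\|J_\eps-\bar J\|_{H^1(X)^*},\\
\inf_k\|\psi_\eps-\bar\psi-k\|_{L^2(X)}&\le C\|\mA_\eps J_\eps-\bar\fa\bar J\|_{H^1(X)^*}.
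\end{aligned}
\end{equation}
In the second line $X$ is simply connected, so that $\mA_\eps J_\eps=-\nabla\psi_\eps$ and $\bar\fa\bar J=-\nabla\bar\psi$ define single-valued potentials.

\section{Homogenization in stationary media}\label{sec:erg}

In this section we assume that
\begin{equation}\tag{M}\label{M}
\aver{r^s}<\infty\quad\text{for some finite }s\ge\max(2,D-1),\text{ with $s>2$ if $D=3$},
\end{equation}
and we set $q=2s/(s+2)$. This is the range in which $H^1(\mathbb S^{D-1})\subset L^{q'}(\mathbb S^{D-1})$. All uses of the ergodic theorem below involve countably many stationary fields, so a single event of full probability serves for all domains and data.

Call a sequence of divergence-free currents $J_\eps$ on $X$ \emph{controlled} if $\mS_\eps J_\eps$ is bounded in $L^2(X)$ and $[\one_XJ_\eps]_\eps/r^\eps$ is bounded in $L^2$. By Lemma \ref{lem:coer}, applied to $J_\eps-J_0$, the solutions of \eqref{eq:het} are controlled. So is $I^\eps$ for any stationary divergence-free $I$ with $\aver{|\mS I|^2}<\infty$.

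\begin{lemma}\label{lem:dc}
Let $I$ be stationary, with $\aver{|\mS I|^2}<\infty$ and $\mA I=\nabla\Psi$. Define the matrix $P$ by $(P,c)=\aver{(\mS I,\mS c)}$. Almost surely, the following holds for every controlled sequence $J_\eps$. The functions $|J_\eps|^q$ are equi-integrable, and if $J_\eps\rightharpoonup J$ in $L^q(X)$, then
\[
\big(\mS_\eps J_\eps,(\mS I)^\eps\big)\rightharpoonup(J,P)\quad\text{in }L^1(X).
\]
\end{lemma}
\begin{proof}
Let $X'$ be the unit neighborhood of $X$. For $U\subset X$ and $T>0$, H\"older's inequality gives
\[
\int_U|J_\eps|^q\le\int[\one_U]_\eps^{2-q}[\one_XJ_\eps]_\eps^q
\le C\Big(T^s|U|+\int_{X'}(r^s\one_{r>T})^\eps\Big)^{q/s}.
\]
Equi-integrability follows from the ergodic theorem. The products in the statement are also equi-integrable, since $|(\mS I)^\eps|^2$ is. It is therefore enough to identify the limit of their integrals over a ball $B_t\Subset X$. Note that $\eps\|J_\eps\|_{L^2(X)}\to0$ by \eqref{eq:sub}.

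The field $\rho*\nabla\Psi$ is stationary and square integrable, with mean $P$. The Ne\v cas inequality gives $[\Psi-\rho*\Psi](x)\le C\|\mS I\|_{L^2(B_2(x))}$. Hence, up to a constant,
\[
\eps\Psi^\eps=x^TP+\Phi_\eps+R_\eps,\qquad \Phi_\eps\rightharpoonup0\ \text{ in }H^1(X),\qquad \|R_\eps\|_{L^2(X)}\le C\eps .
\]
Fix a small $\theta>0$. By Chebyshev's inequality and the Sobolev embedding on spheres, there is a set $E_\eps\subset(t,t+\theta)$ of measure at least $\theta/2$ such that $\|\Phi_\eps\|_{L^{q'}(\partial B_\lambda)}\le C_\theta$ for $\lambda\in E_\eps$. Let $\chi_\eps$ be the radial cutoff equal to $1$ on $B_t$, with radial derivative $-\one_{E_\eps}/|E_\eps|$. Then
\[
\int|\Phi_\eps||\nabla\chi_\eps||J_\eps|\le C_\theta\big(T\|\Phi_\eps\|_{L^1}+\|J_\eps\one_{|J_\eps|>T}\|_{L^q}\big),
\]
which tends to zero as $\eps\to0$ and then $T\to\infty$. Now apply \eqref{eq:ibp}, rescaled, to $\chi_\eps J_\eps$. The commutator in \eqref{eq:prod} and the term $R_\eps$ contribute at most $C_\theta\eps\|J_\eps\|_{L^2}$. Thus
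\[
\int\chi_\eps\big(\mS_\eps J_\eps,(\mS I)^\eps\big)=-\int\big(x^TP,\nabla\cdot(\chi_\eps J_\eps)\big)+o(1)=\int\chi_\eps(J_\eps,P)+o(1).
\]
By equi-integrability, the shell $B_{t+\theta}\setminus B_t$ is negligible as $\theta\to0$.
\end{proof}

\begin{theorem}\label{thm:erg}
Assume \eqref{eq:bounds} and \eqref{M}. Then $\bar\fa$ is positive definite. Almost surely, for every bounded Lipschitz domain $X$ and every divergence-free $J_0\in H^1(X)$, the solutions of \eqref{eq:het} and \eqref{eq:hom} satisfy
\[
J_\eps\rightharpoonup\bar J\ \text{ in }L^q(X),\qquad
\mA_\eps J_\eps\to\bar\fa\bar J\ \text{ in }H^1(X)^*,\qquad
\fa_\eps(J_\eps,J_\eps)\to\int_X(\bar\fa\bar J,\bar J).
\]
If $D=2$ or $s>D$, then $f_\eps\to f$ in $L^2(X)$. If $r$ is bounded, then $J_\eps\rightharpoonup\bar J$ in $L^2(X)$.
\end{theorem}
\begin{proof}
Expanding $\mS_\eps g$, we may write
\begin{equation}\label{eq:xi}
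\fa_\eps(J_\eps,g)=\int_X(\Xi_\eps,g)+O(\eps\|\nabla g\|_{L^2}),\qquad g\in H^1(X),
\end{equation}
with $\Xi_\eps$ bounded in $L^2(X)$. Along a subsequence, $\Xi_\eps\rightharpoonup\Xi$ in $L^2$ and, by Lemma \ref{lem:dc}, $J_\eps\rightharpoonup J$ in $L^q$. The field $\Xi$ is orthogonal to $\mD$, and hence to $V$.

Let $\chi\in C_c^\infty(X)$ and $\sigma\in\mathcal T$. Test \eqref{eq:het} with $\eps\nabla\cdot(\chi\sigma^\eps)\in\mD$ and use \eqref{eq:prod}. We obtain
\[
\int\chi\big(\mS_\eps J_\eps,(\mS(c+\nabla\cdot\sigma))^\eps\big)=\fa_\eps(J_\eps,\chi c)+O(\eps)\to\int\chi(\Xi,c).
\]
Letting $\sigma$ run through a minimizing sequence and using the ergodic theorem, we may replace $c+\nabla\cdot\sigma$ by $I_c$. Lemma \ref{lem:dc} and \eqref{eq:mean} identify the same limit as $\int\chi(J,\bar\fa c)$. Therefore $\Xi=\bar\fa J$, and in particular $J\in L^2(X)$.

It remains to check that $J-J_0\in V$. The orthogonal complement of $V$ consists of the curl-free fields. Those which are smooth on $\bar X$ are dense among them: pull back by the short-time flow of a smooth vector field pointing strictly into $X$, and then mollify. Such fields annihilate $J_\eps-J_0$, and hence its weak limit. So $J=\bar J$, and the whole family converges.

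The convergence of $\mA_\eps J_\eps$ follows from \eqref{eq:xi} and Rellich's theorem. That of the dissipation follows from $\fa_\eps(J_\eps,J_\eps)=\fa_\eps(J_\eps,J_0)$. If $s>D$, then $L^q(X)$ embeds compactly in $H^1(X)^*$, and we use \eqref{eq:pot}. If $D=2$, then $f_\eps-f$ tends to zero in $L^1$ and has equi-integrable gradients. The embedding $W^{1,1}_0\subset L^2$, applied to $(|f_\eps-f|-1)_+$, gives convergence in $L^2$. If $r$ is bounded, then $J_\eps$ is bounded in $L^2$ by \eqref{eq:coer}.
\end{proof}

The choice $J_0=c$ shows that the limit in \cite[Theorem 5.1]{BLL} is given by \eqref{eq:abar}.

\section{Bounds on correctors}\label{sec:cor}

We now assume \eqref{O} together with the following independence condition:
\begin{equation}\tag{I}\label{I}
\begin{gathered}
\omega=(\omega_z)_{z\in\Z^D}\text{ is an i.i.d. family on which $\tau$ acts by shifts, and}\\
\text{the coefficients at $x$ depend only on the $\omega_z$ with $|z-x|\le R_0$.}
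\end{gathered}
\end{equation}
This covers random checkerboards and local functions of a Poisson cloud of impurities, subject to \eqref{eq:bounds}. Constants may depend on the law of the medium and on the moment exponents involved. We fix $|c|\le1$.

\subsection{Periodization}

For a large integer $L$, restrict $\omega$ to $[-L/2,L/2)^D$ and extend it periodically. Let $\T=\R^D/L\Z^D$. Until the end of Section \ref{sec:fluct} we work in this medium, with $\mS J$ replaced by $(\mS J,L^{-1}J)$ and $r$ by $\min(r,L)$. The estimates \eqref{eq:prod} and \eqref{eq:coer} remain valid, and all constants are independent of $L$.

Let $\fa$ be the corresponding form on $\T$, and let $\mathcal H$ be the Hilbert space of divergence-free currents on $\T$ with finite energy and mean zero. Let $J$ minimize $\fa(J,J)$ over $c+\mathcal H$. Then $\mA J=\nabla\Psi$ and $\|\mS J\|_{2,\T}\le C$.

The field $\fo$ is bounded and has finite range of dependence. By \eqref{O}, Hoeffding's inequality and a finite net of directions $\xi$, we have $\Pm(\fO_\ell(x)<1/C)\le Ce^{-\ell/C}$ for $\ell\le L/4$. Therefore, for a suitable $C_0$,
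\begin{equation}\label{eq:tail}
\Pm(r(x)>t)\le Ce^{-t/C},\qquad
\Pm\Big(\fint_{B_t(x)}r^{4D}>C_0\Big)\le Ce^{-t^{1/10}/C}\quad(1\le t\le L/10).
\end{equation}
For the second bound, put $\ell=t^{1/10}$. The field $\min(r,\ell)^{4D}$ has range of dependence $C\ell$ and bounded mean, so Hoeffding's inequality applies to it, with exponent $(t/\ell)^D\ell^{-8D}=t^{D/10}$. The remainder is handled by the first bound and Markov's inequality.

Call a ball $B$ \emph{good} if its radius is at least one and $\fint_{B'}r^{4D}\le4^DC_0$ for every ball $B'\supset B$ of radius at most $L/40$. A ball containing a good ball is good. Let $\ell_*(x)$ be the least dyadic $t$ for which $B_t(x)$ is good. By \eqref{eq:tail} and a union bound over dyadic radii, all moments of $r(x)$ and $\ell_*(x)$ are bounded uniformly in $x$ and $L$.

\subsection{Higher integrability}

Let $g=(g_1,g_2)$ be a pair of smooth matrix fields on $\T$, and put $G=|g_1|+|g_2|+|\nabla g_2|$. Let $H$ be a divergence-free current on $\T$, of finite energy, such that
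\begin{equation}\label{eq:H}
\mA H=g_1+\mA g_2+\nabla\Pi\quad\text{in }\R^D.
\end{equation}
Fix the exponents $\frac1\alpha=\frac12+\frac1{4D}$ and $\frac1\kappa=\frac12-\frac1{2D}$. With $e=[\mS H]$, define
\[
h(x)=\|e\|_{2,\T}+\sup_{B\ni x,\ B\text{ good}}\|e\|_{\alpha,B},\qquad
h_B=\|e\|_{2,\T}+\sup_{B'\supset B}\|e\|_{\alpha,B'} .
\]
For good $B$ we have $h_B\le\inf_Bh$. The values of $h$ at points within a bounded distance are comparable, and $\int_\T h^2\le C\int_\T e^2$ because $\alpha<2$. By \eqref{eq:disc}, $Me\le C\ell_*^Dh$.

Let $R_1=R_0+3$. For a current $K$, put $N_K(z)=\|K\|_{L^2(B_{R_1}(z))}+\|\mS K\|_{L^2(B_{R_1}(z))}$. Then \eqref{eq:disc} and \eqref{eq:coer} give
\begin{equation}\label{eq:Nh}
N_H(z)\le Y_z\inf_{z+Q}h,\qquad Y_z=C\int_{B_{R_1+1}(z)}r\,\ell_*^D ,
\end{equation}
and all moments of $Y_z$ are bounded. Finally, let $\Pi_\lambda=\rho_\lambda*\rho*\Pi$.

\begin{lemma}\label{lem:mey}
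Let $B$ be a good ball of radius $t\le L/10^3$, let $1\le\lambda\le t$, and put $G_B=\sup_{20B}G$. Then
\begin{equation}\label{eq:cacc}
\fint_Be^2\le C(\lambda/t)^{1/4}h_B^2+Ch_B\|\nabla\Pi_\lambda\|_{\kappa,5B}+CG_B(h_B+G_B).
\end{equation}
Moreover, there is $\nu>1$ such that for every ball $B$,
\begin{equation}\label{eq:mey}
\|h\|_{2\nu,B}\le C\|h\|_{2,2B}+C\sup_{200B}G .
\end{equation}
\end{lemma}
\begin{proof}
The maximal theorem, applied to $e\one_{12B}$, gives $\|Me\|_{\alpha,6B}\le Ch_B$. Since $\frac1{\kappa'}=\frac1\alpha+\frac1{4D}$ and $B$ is good, \eqref{eq:coer} and then \eqref{eq:disc} yield
\[
\|[H]\|_{\kappa',6B}\le Ch_B,\qquad \|[H]\|_{2,4B}\le Ct^{1/2}h_B .
\]
Test \eqref{eq:H} with $\chi^2H$, where $\chi$ is a cutoff equal to one on $2B$ and supported in $3B$. By \eqref{eq:prod} and \eqref{eq:ibp}, for any constant $k$,
\[
\fint_Be^2\le Ct^{-1}h_B^2+Ch_B\,t^{-1}\|[\Pi-k]\|_{\kappa,4B}+CG_B(h_B+G_B).
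\]
We split $\Pi-k=(\Pi-\Pi_\lambda)+(\Pi_\lambda-k)$. By the Poincar\'e inequality, the second part gives the middle term of \eqref{eq:cacc}.

For the first part, \eqref{eq:H} gives $\|\nabla\Pi\|_{H^{-1}(B_1(y))}\le C(e(y)+G_B)$ on $12B$. This bounds $|\nabla\rho*\Pi|$. By the Ne\v cas inequality and \eqref{eq:disc}, it also bounds $[\Pi-\rho*\Pi]$ in terms of a local integral of $e+G_B$. Hence, for $x\in4B$,
\[
[\Pi-\Pi_\lambda](x)\le C\int_{B_{6\lambda}(x)}\frac{e(y)+G_B}{|x-y|^{D-1}}\,dy .
\]
Since $\frac1\alpha-\frac1\kappa=\frac3{4D}$, Young's inequality gives $t^{-1}\|[\Pi-\Pi_\lambda]\|_{\kappa,4B}\le C(\lambda/t)^{1/4}(h_B+G_B)$. This proves \eqref{eq:cacc}.

Now take $\lambda=t$. Then $|\nabla\Pi_t|\le C(h_B+G_B)$ on $5B$, so
\begin{equation}\label{eq:rh}
\|e\|_{2,B}\le C(h_B+G_B)\quad\text{for every good ball }B.
\end{equation}
For radii larger than $L/10^3$ this is immediate, because $h_B\ge\|e\|_{2,\T}$.

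Let $B$ be any ball, and consider the good balls $B'$ that meet it. If $B'$ is at least as large as $B$, then $3B'$ is good and contains $B$, so $\|e\|_{\alpha,B'}\le C\inf_Bh$. If $B'$ is smaller, then $B'\subset3B$, so $3B$ is good. The contribution of these smaller balls to $h$ is at most $C(M(e^\alpha\one_{3B}))^{1/\alpha}$, whose quadratic mean on $B$ is at most $C\|e\|_{2,3B}$. By \eqref{eq:rh}, we conclude that
\[
\|h\|_{2,B}\le C\inf_Bh+C\sup_{60B}G .
\]
Thus $\tilde h=h+\sup_{200B}G$ satisfies $\|\tilde h\|_{2,B'}\le C\inf_{B'}\tilde h$ for all balls $B'\subset2B$. Gehring's lemma \cite[Theorem 6.38]{GM} improves such a reverse H\"older inequality to $\|\tilde h\|_{2\nu,B}\le C\|\tilde h\|_{2,2B}$ for some $\nu>1$.
\end{proof}

\subsection{Fluctuations}\label{sec:fluct}

For a smooth pair $g$ on $\R^d$ with $d=D$ and a center $x_0$, set
\[
\Gamma(x)=\sup\{G(y):|y-x_0|\ge|x-x_0|-1\},\qquad \|g\|_*=\|\Gamma\|_{L^2(\R^D)}.
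\]
We consider the linear statistic
\[
F=\int_{\R^D}(g_1,J)+(\mS g_2,\mS J),
\]
and we write $N=N_J(0)$. Let $F^z$ be the value of $F$ when $\omega_z$ is replaced by $\omega'_z$, where $\omega'$ is an independent copy of $\omega$. We use the following form of the Efron--Stein inequality \cite[Theorem 2]{BBLM}:
\begin{equation}\label{eq:ES}
\mom{F-\E F}p\le C_p\Big(\E\Big(\sum_z|F-F^z|^2\Big)^{p/2}\Big)^{1/p},\qquad p\ge2 .
\end{equation}

\begin{lemma}\label{lem:fl}
If $g$ is supported in $B_{L/10}(x_0)$ and $p_1>p\ge2\nu'$, then
\[
\mom{F-\E F}p\le C\mom N{p_1}\|g\|_* .
\]
\end{lemma}
\begin{proof}
We take $x_0=0$ and regard $g$ as a field on $\T$. Let $H\in\mathcal H$ solve $\fa(H,K)=\int_\T(g_1,K)+\fa(g_2,K)$ for all $K\in\mathcal H$. Then \eqref{eq:H} holds.

\emph{Resampling.} Fix $z$, and let primes refer to the resampled medium. The two media agree outside $B_{R_0}(z)$. A current of finite energy for one need not have finite energy for the other, so we first divert currents around this ball.

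A divergence-free $K$ has an antisymmetric potential $\sigma$ on $B_{R_1}(z)$, with $\|\sigma\|_{H^1}\le C\|K\|_{L^2}$ there \cite{CM}. Let $\chi$ equal one on $B_{R_0+1}(z)$ and be supported in $B_{R_0+2}(z)$, and set
\[
\check K=K-\nabla\cdot(\chi\sigma)=(1-\chi)K-\sigma\nabla\chi .
\]
This current is divergence-free and has the same mean as $K$. It vanishes on $B_{R_0+1}(z)$, so $\mS\check K=\mS'\check K$, and $N_{\check K}(z)\le CN_K(z)$ by \eqref{eq:prod}.

Let $N^z$ denote $N_{J'}(z)$, computed in the resampled medium. For $K\in\mathcal H$ we have $\fa(J,K)=0$ and $\fa'(J',\check K)=0$. Hence
\[
\fa(J-\check J',K)=-\fa(\check J',K-\check K)-\fa'(\check J'-J',\check K).
\]
Both integrands on the right are supported in $B_{R_1}(z)$, so the left side is at most $CN^zN_K(z)$ in absolute value. Since $J-\check J'\in\mathcal H$, we also have
\[
F-F^z=\fa(H,J-\check J')+\Big\{\int_\T(g_1,\check J'-J')+\fa(g_2,\check J')-\fa'(g_2,J')\Big\}.
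\]
The terms in braces cancel outside $B_{R_1}(z)$. Therefore
\[
|F-F^z|\le CN^z\Big(N_H(z)+\sup_{B_{R_1}(z)}G\Big).
\]

\emph{Summation.} Let $W=(N^z(1+Y_z))^2$ on $z+Q$. This field is stationary on $\T$ as a function of $(\omega,\omega')$, and $N^z$ has the law of $N$. Let $\Gamma_1=\Gamma(\cdot/C)$ with $C$ large, and identify $\T$ with $[-L/2,L/2]^D$. By \eqref{eq:Nh},
\[
\sum_z|F-F^z|^2\le C\int_\T W(h+\Gamma_1)^2 .
\]
Cover this cube by balls $B$ with centers $x_B$ and radii $(1+|x_B|)/C$, such that the balls $2B$ have bounded overlap. For $C$ large, $200B$ avoids the other periodic copies of the support of $g$. Since $\Gamma$ is radially nonincreasing and constant on $B_1$,
\[
\sum_B|B|\sup_{200B}(G+\Gamma_1)^2\le C\|g\|_*^2 .
\]
Each $B$ lies in a ball centered at the origin of comparable volume. H\"older's inequality on each $B$, followed by \eqref{eq:mey}, thus gives
\[
\int_\T W(h+\Gamma_1)^2\le CW_*\Big(\int_\T h^2+\|g\|_*^2\Big),\qquad W_*=\sup_{t\ge1}\|W\|_{\nu',B_t}.
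\]
Testing the equation of $H$ with $H$ and using \eqref{eq:coer}, we get
\[
\int_\T h^2\le C\int_\T e^2\le C\int r^2\Gamma^2\le Cr_*^2\|g\|_*^2,\qquad r_*=\sup_{t\ge1}\|r\|_{2,B_t}.
\]
Choose $p<p_2<p_1$. By stationarity and the maximal theorem on $\T$, all moments of $r_*$ are bounded, and $\mom{W_*^{1/2}}{p_2}\le C\mom N{p_1}$. We conclude with \eqref{eq:ES} and H\"older's inequality.
\end{proof}

\begin{lemma}\label{lem:mom}
All moments of $N$ are bounded uniformly in $L$.
\end{lemma}
\begin{proof}
We use Lemma \ref{lem:mey} with $H=J$, $\Pi=\Psi$ and $g=0$. The moments of $N$ are finite, since $N\le CL^{1+D/2}$. By stationarity and $\|\mS J\|_{2,\T}\le C$, we have $|\E\nabla\Psi_\lambda(x)|\le C_1$ for all $x$ and $\lambda\ge1$.

Let $\theta>0$ be small. Let $t_*$ be the least dyadic $t\ge\max(\ell_*(0),1/\theta)$ such that
\[
\|\nabla\Psi_{\theta t'}\|_{\kappa,B_{5t'}}\le C_1+1\quad\text{for all dyadic }t'\in[t,L/10^3].
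\]
Let $A=1+\sup\fint_{B_t}e^2$, where the supremum is over dyadic $t\ge t_*$. It is finite by periodicity, and $h_{B_t}^2\le CA$ for these $t$. By \eqref{eq:cacc}, $A\le C\theta^{1/4}A+CA^{1/2}$, with $C$ independent of $\theta$. We fix $\theta$ so that this implies $A\le C$.

The maximal theorem then gives $\|h\|_{2,B_{2t_*}}\le C$, and \eqref{eq:mey} gives $\int_{B_{t_*}}h^{2\nu}\le Ct_*^D$. By \eqref{eq:Nh},
\begin{equation}\label{eq:Nt}
N\le CY_0\,t_*^{D/(2\nu)} .
\end{equation}
Each entry of $\nabla\Psi_\lambda(x)$ is a statistic $F$ with $g_1=0$ and $\|g\|_*\le C\lambda^{-D/2}$. Let $p\ge\max(\kappa,2\nu')$ and $p<p_1<p_2<\nu p$. Lemma \ref{lem:fl}, Markov's inequality and a sum over dyadic scales give
\[
\Pm(t_*>t)\le Ct^{-pD/2}\big(1+\mom N{p_1}\big)^p .
\]
Hence $t_*^{D/(2\nu)}$ has norm at most $C(1+\mom N{p_1})^{1/\nu}$ in $L^{p_2}(\Omega)$. By \eqref{eq:Nt} and H\"older's inequality, $\mom N{p_1}\le C(1+\mom N{p_1})^{1/\nu}$. Since $\nu>1$, the lemma follows.
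\end{proof}

\subsection{Growth of the correctors}

We return to the original medium and operator. Set $\mu(t)=\log^{1/2}(3+t)$ for random media in dimension two, and $\mu=1$ in all other cases.

\begin{proposition}\label{prop:cor}
Assume \eqref{O}, and let the medium be periodic or satisfy \eqref{I}. There are fields $\sigma_c\in H^1_{\rm loc}$, antisymmetric, and $\phi_c\in L^2_{\rm loc}$ such that
\[
I_c=c+\nabla\cdot\sigma_c,\qquad \mA I_c=\bar\fa c+\nabla\phi_c .
\]
For $|c|\le1$, all $x$ and all $p<\infty$, they satisfy
\[
\mom{(r+[I_c]+[\mS I_c])(x)}p\le C_p,\qquad
\mom{([\sigma_c]+[\nabla\sigma_c]+[\phi_c])(x)}p\le C_p\,\mu(|x|).
\]
\end{proposition}
\begin{proof}
In the periodic case, $r$ is bounded, and Fourier series give periodic $\sigma_c$ and $\phi_c$. Now assume \eqref{I}. The first bound in \eqref{eq:tail} holds in the original medium as well, so \eqref{M} holds.

On any fixed ball, the periodized coefficients agree with the original ones for large $L$. By Lemma \ref{lem:mom}, along a subsequence, $J$ and $\mS J$ converge weakly in every $L^p(\Omega;L^2(B_R))$ to some $I$ and $\mS I$. The current $I$ is divergence-free with mean $c$, and $\mA I$ is a gradient. It is stationary, as one sees by testing against functions of finitely many $\omega_z$.

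Apply Lemma \ref{lem:dc} to the field $I-I_c$ and the sequence $(I-I_c)^\eps$, which converges weakly to zero. We get $\aver{|\mS(I-I_c)|^2}=0$, so $I=I_c$ by \eqref{eq:statcoer}. This proves the first bound. Let $U$ be either $I_c-\E I_c$ or $\mA I_c-\E\mA I_c$. Lemmas \ref{lem:fl} and \ref{lem:mom} pass to the weak limit and give
\begin{equation}\label{eq:clt}
\Big\|\int(g,U)\Big\|_{L^p(\Omega)}\le C_p\|g\|_*,\qquad g\in C_c^\infty .
\end{equation}

The fields $\E I_c-c$ and $\E\mA I_c-\bar\fa c$ are periodic with mean zero, so they have periodic potentials. It remains to find a potential for $U$. Let $\sk^R=\chi(\cdot/R)\sk$, where $\chi$ is a cutoff equal to one on $B_{1/2}$ and supported in $B_1$. Define
\[
\Theta_{lj}(x)=\lim_{R\to\infty}\Big\{\sk_j^R*U_l(x)-(\sk_j^R-\sk_j^1)*U_l(0)\Big\}.
\]
Convolution with $\sk^1$ maps $L^2$ to $H^1$ and $H^{-1}$ to $L^2$, locally. Its contribution is therefore controlled by the first bound. We split the rest at $R_x=4+4|x|$.

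The kernel $\sk^{R_x}-\sk^1$ and its gradient are bounded by $C(1+|y|)^{1-D}\one_{|y|\le R_x}$. Its $*$-norm is thus at most $C\mu(|x|)$, and we apply \eqref{eq:clt} with centers $x$ and $0$ separately. For $\sk^R-\sk^{R_x}$, the difference of the translates centered at $x$ and at $0$ is bounded, with its gradient, by $C|x|(R_x+|y|)^{-D}$. Its $*$-norm is at most $C|x|R_x^{-D/2}\le C$. The same estimate with a large radius in place of $R_x$ shows that the limit exists. Similarly, $\nabla(\sk^R-\sk^1)$ has bounded $*$-norm, which controls $\nabla\Theta$ when $U=I_c-\E I_c$.

Finally, $\delta_0-\nabla\cdot\sk^R$ is a bump of width $R$ and bounded mass, whose convolution with $U$ tends to zero by \eqref{eq:clt}. If $U$ is divergence-free, it follows that $\sum_j\partial_j(\Theta_{lj}-\Theta_{jl})=U_l$. If $U$ is curl-free, it follows that $\partial_l\sum_j\Theta_{jj}=U_l$. These are the required potentials.
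\end{proof}

\section{Scaling and rates of convergence}\label{sec:rate}

Let $(c_i)$ be an orthonormal basis of $\R^{D\times m}$. We write $I_i,\sigma_i,\phi_i$ for the corresponding correctors and $G_i=(G,c_i)$, and we sum over repeated indices.

\begin{theorem}\label{thm:rate}
Assume \eqref{eq:bounds} and \eqref{O}, and let the medium be periodic or satisfy \eqref{I}. Let $X$ be smooth and bounded, let $J_0\in C^\infty(\bar X)$ be divergence-free, and fix $1\le q<2$. Put $\delta=\eps\mu(1/\eps)$. There are random variables $\mX_\eps$, all of whose moments are bounded uniformly in $\eps$, such that for small $\eps$,
\begin{align}
\|J_\eps-\bar J\|_{H^1(X)^*}+\|\mA_\eps J_\eps-\bar\fa\bar J\|_{H^1(X)^*}
+\Big|\fa_\eps(J_\eps,J_\eps)-\int_X(\bar\fa\bar J,\bar J)\Big|&\le\mX_\eps\,\delta,\label{eq:rate1}\\
\|\mS_\eps J_\eps-\bar J_i(\mS I_i)^\eps\|_{L^2(X)}+\|J_\eps-\bar J_iI_i^\eps\|_{L^q(X)}&\le\mX_\eps\,\delta^{1/2}.\label{eq:rate2}
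\end{align}
In particular, by \eqref{eq:pot}, $f_\eps$ and $\psi_\eps$ converge in $L^2(X)$ at the rate $\delta$. If $r$ is bounded, one may take $q=2$. In the periodic case, $\mX_\eps$ is a constant.
\end{theorem}
\begin{proof}
We begin with the regularity of the homogenized problem. For $\varphi\in H^1(X)$, let $H\in V$ solve
\begin{equation}\label{eq:dual}
\int_X(\bar\fa H,K)=\int_X(\varphi,K)\quad\text{for all }K\in V.
\end{equation}
Locally, $\bar\fa H=\varphi+\nabla\pi$, where $\pi$ solves a Neumann problem for a strongly elliptic system with constant coefficients. Hence $\|H\|_{H^1}\le C\|\varphi\|_{H^1}$. For the same reason $\bar J\in C^\infty(\bar X)$.

Let $X'$ be the unit neighborhood of $X$, and let $X_\delta$ be the neighborhood of $\partial X$ of width a large multiple of $\delta$. Define
\[
Z=1+r^\eps+\sum_i\Big([I_i]+[\mS I_i]+\frac{[\sigma_i]+[\nabla\sigma_i]+[\phi_i]}{\mu(1/\eps)}\Big)^\eps .
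\]
By Proposition \ref{prop:cor}, all moments of $Z(x)$ are bounded on bounded sets. Below, $\mX$ denotes $C(\|Z\|_{p,X'}+\|Z\|_{p,X_\delta})^C$ for a large fixed $p$, with $C$ changing from line to line. Its moments are bounded. By \eqref{eq:disc}, $Z(x)\le C\fint_{B_{2\eps}(x)}Z$. Hence $Z^2\le\mX\delta^{-1/2}$ within distance $1/2$ of $X$.

\emph{Step 1: approximation away from the boundary.} Let $G\in H^1(X)$, extended by zero. Take the flow of a smooth vector field pointing strictly into $X$, and push the columns of $G$ forward as flux densities (the Piola transform) for a time $C\delta$. The result is supported at distance at least $4\delta$ from $\partial X$. Convolve it with $\rho_\delta$ to obtain $\hat G\in C_c^\infty(X)$. The map $G\mapsto\hat G$ is linear, preserves $\mD$, and is continuous from $L^2$ to $H^1$. It therefore sends $V$ into $V_\eps$. Set
\[
d_G=[G-\hat G]_\eps+\sup_{B_\eps(\cdot)}\big(\delta|\nabla\hat G|+\delta^2|\nabla^2\hat G|\big),\qquad G^*=\sup_{B_\eps(\cdot)}|\hat G| .
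\]
With $\beta=2D/(D-1)$, we have
\begin{equation}\label{eq:d}
\|G^*\|_{L^2}+\delta^{-1}\|d_G\|_{L^2(X'\setminus X_\delta)}+\delta^{-1/\beta}\|d_G+G^*\|_{L^\beta(X_\delta)}\le C\|G\|_{H^1}.
\end{equation}
The first two bounds are the usual estimates for translations and mollifiers. For the third, each term is dominated by $[G]_\eps$ and by averages of the transported $|G|$ over balls of radius $2\delta$. The trace theorem bounds $G$ in $L^\beta$ of every surface parallel to $\partial X$, and we integrate across the layer. If $G$ is smooth on $\bar X$, then $d_G\le C(\delta+\one_{X_\delta})$.

\emph{Step 2: the two-scale expansion.} Given $g\in H^1(X)$ and $H\in V\cap H^1(X)$, put $G=g+H$ and
\[
\tilde G=g+\hat H+\eps\nabla\cdot(\hat G_i\sigma_i^\eps)=(g-\hat g)+\hat G_iI_i^\eps+\eps\sigma_i^\eps\nabla\hat G_i .
\]
Then $\tilde G-g\in V_\eps$. Let $d=d_g+d_H+\eps[\one_X\nabla g]_\eps$ and $n=\|g\|_{H^1}+\|H\|_{H^1}$. Since $\frac1\beta+\frac1{2D}=\frac12$, the bound \eqref{eq:d} gives
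\begin{equation}\label{eq:Zd}
\|Z^2d\|_{L^2}\le\mX\delta^{1/2}n,\qquad
\|d+G^*\|_{L^2}+\delta^{-1/2}\|d+G^*\|_{L^2(X_\delta)}\le Cn .
\end{equation}
In local averages, fields on $X$ are extended by zero. By \eqref{eq:prod},
\begin{equation}\label{eq:exp}
[\tilde G-\hat G_iI_i^\eps]_\eps+[\mS_\eps\tilde G-\hat G_i(\mS I_i)^\eps]_\eps\le CZd .
\end{equation}
Let $K$ have finite energy on $X$, with $\nabla\cdot K\in L^2(X)$. Test the equation $\mA I_i=\bar\fa c_i+\nabla\phi_i$, rescaled, with $\hat G_iK$. By \eqref{eq:ibp},
\[
\int\big((\mS I_i)^\eps,\mS_\eps(\hat G_iK)\big)=\int(\bar\fa\hat G,K)-\eps\int\big(\phi_i^\eps,\nabla\cdot(\hat G_iK)\big).
\]
Together with \eqref{eq:prod} and \eqref{eq:exp}, this yields
\begin{equation}\label{eq:res}
\Big|\fa_\eps(\tilde G,K)-\int_X(\bar\fa G,K)+\eps\int_X\hat G_i(\phi_i^\eps,\nabla\cdot K)\Big|
\le C\int Zd\,\big([K]_\eps+[\mS_\eps K]_\eps\big).
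\end{equation}
For $K\in V_\eps$, the last factor is at most $CZM[\mS_\eps K]_\eps$ by Lemma \ref{lem:coer}. Hence
\begin{equation}\label{eq:R1}
\Big|\fa_\eps(\tilde G,K)-\int_X(\bar\fa G,K)\Big|\le\mX\delta^{1/2}n\,\|\mS_\eps K\|_{L^2},\qquad K\in V_\eps .
\end{equation}

\emph{Step 3: the energy estimate.} Let $\tilde J$ be the expansion obtained from $g=J_0$ and $H=\bar J-J_0$. The corresponding function $d$ is at most $C(\delta+\one_{X_\delta})$. From now on let $K=J_\eps-\tilde J\in V_\eps$. We have $\fa_\eps(K,K)=-\fa_\eps(\tilde J,K)$ and $\int(\bar\fa\bar J,K)=0$, so \eqref{eq:R1} gives
\begin{equation}\label{eq:K}
\|\mS_\eps K\|_{L^2}\le\mX\delta^{1/2}.
\end{equation}
By \eqref{eq:coer} and H\"older's inequality, $\|K\|_{L^q}\le\mX\delta^{1/2}$ as well, and $q=2$ is allowed if $r$ is bounded. With \eqref{eq:exp}, this proves \eqref{eq:rate2}.

\emph{Step 4: duality.} Let $g$ and $H$ be arbitrary again. Apply \eqref{eq:res} to the expansion $\tilde J$, with test field $\tilde G$. We have $\nabla\cdot\tilde G=\nabla\cdot g$, so the term containing $\phi_i$ is at most $\mX\delta n$. Also $[\tilde G]_\eps+[\mS_\eps\tilde G]_\eps\le CZ(d+G^*)$. By \eqref{eq:Zd},
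\[
\Big|\fa_\eps(\tilde J,\tilde G)-\int_X(\bar\fa\bar J,\tilde G)\Big|\le\mX\delta n+C\int Z^2(\delta+\one_{X_\delta})(d+G^*)\le\mX\delta n .
\]
Since $\tilde G-g\in V_\eps$, we have $\int(\bar\fa\bar J,\tilde G)=\int(\bar\fa\bar J,g)$ and
\[
\fa_\eps(J_\eps,g)=\fa_\eps(J_\eps,\tilde G)=\fa_\eps(\tilde J,\tilde G)+\fa_\eps(K,\tilde G).
\]
We estimate the last term by \eqref{eq:R1} and \eqref{eq:K}, and obtain
\begin{equation}\label{eq:key}
\Big|\fa_\eps(J_\eps,g)-\int_X(\bar\fa\bar J,g)-\int_X\big(\bar\fa(g+H),K\big)\Big|\le\mX\delta\big(\|g\|_{H^1}+\|H\|_{H^1}\big).
\end{equation}
The variable $\mX$ does not depend on $g$ or $H$.

Taking $g=0$ and $H$ as in \eqref{eq:dual}, we find $\|K\|_{H^1(X)^*}\le\mX\delta$. Next, $\tilde J-\bar J$ is the sum of two terms. One is bounded by $C(\delta+\one_{X_\delta})$, and has norm at most $C\delta$ in $H^1(X)^*$ by the trace theorem. The other is the divergence of a compactly supported field whose $L^2$ norm is at most $\mX\delta$. This bounds the first term of \eqref{eq:rate1}. Taking $H=0$ in \eqref{eq:key} now bounds the second term, and testing that bound with $g=J_0$ gives the third.
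\end{proof}

\section{Remarks on optimality}\label{sec:opt}

\subsection{Clean channels}

We first show that the exponent two in Theorem \ref{thm:erg} cannot be lowered. The example can be realized in the Dirac fluid itself.

\begin{proposition}\label{prop:chan}
For every $D\ge2$ there is a smooth stationary ergodic medium satisfying \eqref{eq:bounds} and \eqref{O}, with $\Pm(r(x)>t)\le Ct^{-2}$, and there is a constant current $c\ne0$, such that the solution with $J_0=c$ satisfies $\fa_\eps(J_\eps,J_\eps)\to0$ almost surely. In particular, the conclusion of Theorem \ref{thm:erg} holds for no positive definite tensor.
\end{proposition}
\begin{proof}
Let $\eta$ be constant, and let $a,b$ be smooth functions of a scalar $\gamma$, with $b'(0)\ne0$. Put $b_0=b(0)$, and fix a small nonzero $\gamma_0\in C_c^\infty(Q)$. Let $\ell_k$ be i.i.d. positive integers with $\Pm(\ell_k>t)\sim t^{-3}$. Divide the $x_D$ axis into consecutive intervals of lengths $2\ell_k$, according to the stationary renewal process on $\Z$, which is ergodic. In the slab over the first half of each interval, set $\gamma=0$. In the slab over the second half, place a copy of $\gamma_0$ in every cell.

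The function $b(\gamma_0)$ is not invariant in any direction. If $x_D$ lies in the $k$th interval, a fixed fraction of the cells in $B_{C\ell_k}(x)$ contain a copy of $\gamma_0$. Hence $r(x)\le C\ell_k$. The length of the interval containing a given point is size-biased, and so has tail $O(t^{-2})$.

Fix a nonnegative, nonzero $\varphi\in C_c^\infty(0,1)$ and a large $T$. In each clean slab $x_k<x_D<x_k+\ell_k$ with $\ell_k\le T$, take the shear flow
\[
v=\ell_k^2\,\varphi\big((x_D-x_k)/\ell_k\big)e_1,
\]
and set $v=0$ elsewhere. The current $vb_0$ is stationary and divergence-free, and $(vb_0)w^T=0$. Its mean flux and its mean dissipation are both of order $S_T=\E(\ell_k^3\one_{\ell_k\le T})$, and $S_T\to\infty$. After normalization we obtain a current $I$ with mean $c=e_1b_0$ and $\aver{|\mS I|^2}\le C/S_T$.

Integration in $x_D$ gives $I=c+\nabla\cdot\sigma$, where $\sigma$ is smooth, has bounded derivatives, and is $o(|x|)$ by the ergodic theorem. Use the competitor $c+\eps\nabla\cdot(\chi\sigma^\eps)\in c+\mD$, with $\chi\in C_c^\infty(X)$. Letting $\eps\to0$ and then $\chi\uparrow\one_X$, we find $\limsup\fa_\eps(J_\eps,J_\eps)\le C|X|/S_T$. Now let $T\to\infty$.
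\end{proof}

\subsection{Lower bounds on the error}

\begin{proposition}\label{prop:low}
{\rm(i)} In the setting of Theorem \ref{thm:rate}, let $J_0=c$ and suppose that $I_c\ne c$. Then $\|J_\eps-\bar J\|_{H^1(X)^*}\ge\eps/C$ with probability tending to one.

{\rm(ii)} For $D=m=2$ there are a medium, a domain and a constant $J_0$, satisfying the hypotheses of Theorem \ref{thm:rate}, such that $\E\|f_\eps-f\|_{L^2(X)}^2\ge\eps^2|\log\eps|/C$ for small $\eps$.
\end{proposition}
\begin{proof}
(i) Here $\bar J=c$. Choose a stationary field $g$, bounded with bounded gradient, such that $\aver{(g,I_c-c)}>0$. The fields $\eps g^\eps$ are bounded in $H^1(X)$. By \eqref{eq:rate2} and the ergodic theorem, $\int_X(g^\eps,J_\eps-c)\to|X|\aver{(g,I_c-c)}$ in probability.

(ii) Let $\omega_z=\pm1$ be independent fair signs, and write $\omega(x)=\omega_z$ on $z+Q$. Take $w=((1+\theta\omega)^{1/2},0)$ with $\theta>0$ small. Take $u=(0,1/b_2)$, where $b_2$ is smooth, positive, periodic and invariant in no direction. Let $X\subset(-\pi,\pi)^2$ be a disk, and let $J_0$ be constant with first column $e_1$.

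The two columns of $J_\eps$ decouple. The first, $j$, solves $j=e_1-\theta P(\omega^\eps j)$, where $P$ is the orthogonal projection onto $\nabla^\perp H^1_0(X)$. Since $P$ is bounded on $L^4$, we have $\|j-e_1\|_{L^4}\le C\theta$. Write $j-e_1=\nabla^\perp\varphi$, so that $\varphi\in H^1_0(X)$ is the first component of $f_\eps-f$.

Fix $\chi\in C_c^\infty(X)$ equal to one on a smaller disk. For $k\in\Z^2\setminus\{0\}$ with $|k_1|\le|k_2|$ and $|k|\le1/(10\eps)$, let
\[
g=|k|^{-1}\nabla^\perp(\chi e^{ik\cdot x}),\qquad F_k=\int_X g\cdot j,\qquad F_k^0=-\theta\int_X\omega^\eps g\cdot e_1 .
\]
By independence, ${\rm Var}\,F_k^0\ge\theta^2\eps^2/C$. Let $H=g-\theta P(\omega^\eps H)$, so that $\|H-g\|_{L^4}\le C\theta$. If $\omega_z$ is resampled and $j^z$ is the new current, then $F_k-F_k^0$ changes by
\[
\theta(\omega_z-\omega_z')\int_{X\cap\eps(z+Q)}(H\cdot j^z-g\cdot e_1).
\]
Each $j^z$ has the law of $j$. The Efron--Stein and H\"older inequalities therefore give ${\rm Var}(F_k-F_k^0)\le C\theta^4\eps^2$. For $\theta$ small, it follows that $\E|F_k|^2\ge\theta^2\eps^2/C$.

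On the other hand, $F_k=-|k|^{-1}\int\varphi\,\Delta(\chi e^{ik\cdot x})$. Bessel's inequality, applied to $\varphi\chi$, $\varphi\nabla\chi$ and $\varphi\Delta\chi$, gives $\sum_k|k|^{-2}|F_k|^2\le C\|\varphi\|_{L^2}^2$. Since $\sum_k|k|^{-2}\ge|\log\eps|/C$ over the chosen frequencies, the result follows.
\end{proof}

Thus, for graphene ($D=2$), both the moment exponent and the rates of convergence are optimal. For $D\ge3$, the gap between \eqref{M} and the condition $\aver{r^2}<\infty$ comes only from the Sobolev embedding on spheres in Lemma \ref{lem:dc}, and we do not know whether it can be closed. Our proof of the rates uses the product structure in \eqref{I}, and does not cover every medium with a finite range of dependence.

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{AKS} {\sc A.~V. Andreev, S.~A. Kivelson and B.~Spivak}, {\em Hydrodynamic description of transport in strongly correlated electron systems}, Phys. Rev. Lett., 106 (2011), 256804.

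\bibitem{AKM} {\sc S.~Armstrong, T.~Kuusi and J.-C. Mourrat}, {\em Quantitative Stochastic Homogenization and Large-Scale Regularity}, Springer, 2019.

\bibitem{BLL} {\sc G.~Bal, A.~Lucas and M.~Luskin}, {\em Homogenization of hydrodynamic transport in Dirac fluids}, arXiv:2004.10790.

\bibitem{BK} {\sc A.~Yu. Beliaev and S.~M. Kozlov}, {\em Darcy equation for random porous media}, Comm. Pure Appl. Math., 49 (1996), pp.~1--34.

\bibitem{BBLM} {\sc S.~Boucheron, O.~Bousquet, G.~Lugosi and P.~Massart}, {\em Moment inequalities for functions of independent random variables}, Ann. Probab., 33 (2005), pp.~514--560.

\bibitem{BC} {\sc M.~Briane and J.~Casado-D\'iaz}, {\em A new div-curl result. Applications to the homogenization of elliptic systems and to the weak continuity of the Jacobian}, arXiv:1501.02152.

\bibitem{CG} {\sc N.~Clozeau and A.~Gloria}, {\em Quantitative nonlinear homogenization: control of oscillations}, arXiv:2104.04263.

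\bibitem{CGQ} {\sc N.~Clozeau, A.~Gloria and S.~Qi}, {\em Quantitative homogenization for log-normal coefficients}, arXiv:2403.00168.

\bibitem{CM} {\sc M.~Costabel and A.~McIntosh}, {\em On Bogovski\u\i\ and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains}, Math. Z., 265 (2010), pp.~297--320.

\bibitem{DG} {\sc M.~Duerinckx and A.~Gloria}, {\em Quantitative homogenization theory for random suspensions in steady Stokes flow}, arXiv:2103.06414.

\bibitem{GM} {\sc M.~Giaquinta and L.~Martinazzi}, {\em An Introduction to the Regularity Theory for Elliptic Systems, Harmonic Maps and Minimal Graphs}, 2nd ed., Edizioni della Normale, 2012.

\bibitem{GNO} {\sc A.~Gloria, S.~Neukamm and F.~Otto}, {\em Quantitative estimates in stochastic homogenization for correlated coefficient fields}, Anal. PDE, 14 (2021), pp.~2497--2537.

\bibitem{GO} {\sc A.~Gloria and F.~Otto}, {\em An optimal variance estimate in stochastic homogenization of discrete elliptic equations}, Ann. Probab., 39 (2011), pp.~779--856.

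\bibitem{H} {\sc P.~Haj{\l}asz}, {\em Sobolev spaces on an arbitrary metric space}, Potential Anal., 5 (1996), pp.~403--415.

\bibitem{JO} {\sc M.~Josien and F.~Otto}, {\em The annealed Calder\'on--Zygmund estimate as convenient tool in quantitative stochastic homogenization}, J. Funct. Anal., 283 (2022), 109594.

\bibitem{LCFKS} {\sc A.~Lucas, J.~Crossno, K.~C. Fong, P.~Kim and S.~Sachdev}, {\em Transport in inhomogeneous quantum critical fluids and in the Dirac fluid in graphene}, Phys. Rev. B, 93 (2016), 075426.

\bibitem{NS} {\sc W.~Niu and Z.~Shen}, {\em Combined effects of homogenization and singular perturbations: quantitative estimates}, arXiv:2005.12776.

\bibitem{Shen} {\sc Z.~Shen}, {\em Periodic Homogenization of Elliptic Systems}, Birkh\"auser, 2018.

\end{thebibliography}

\end{document}
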